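\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title[Consistency of the Fermat distance]{An elementary proof of the consistency of the sample Fermat distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a Poisson sample with nonconstant intensity in a domain of $\R^d$ and charge $|q-q'|^\alpha$, $\alpha>1$, for a jump between two of its points. Groisman, Jonckheere and Sapienza proved that the rescaled cost of the cheapest path converges to a weighted geodesic distance, with a stretched exponential bound on the probability of a deviation. We give a short proof that starts from the basic properties of Poisson processes. It assumes no result on first-passage percolation, and it uses neither the subadditive ergodic theorem nor a martingale, Talagrand or BK inequality.
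\end{abstract}

\maketitle

\section{Introduction}

This article is about the following question.

\begin{quotation}
Shortest paths through a random sample, with each jump weighted by a power of its length, recover a distance that reflects both the support and the density of the sample. How much percolation theory is needed to prove this?
\end{quotation}

The statement in question is the main theorem of Groisman, Jonckheere and Sapienza \cite[Theorem 2.3]{GJS}. Their proof starts from two theorems of Howard and Newman on the homogeneous model, a concentration bound for passage times and a bound on the wandering of geodesics \cite[Theorems 2.2 and 2.4]{HN2}. It then controls the jumps of nonhomogeneous geodesics, confines them to balls and bounds the number of pieces into which they are cut.

We prove the whole theorem, including the existence and positivity of the time constant, without any estimate on geodesics. Three observations make this possible.

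\begin{itemize}
\item \emph{Gluing.} If the first and last jumps of a path are counted at twice their length, the passage time becomes both monotone in the sample and exactly subadditive. The upper bound is then a Chernoff estimate for a sum along a segment.

\item \emph{Averaging.} The time constant is an infimum of means. A variable that is rarely much above a lower bound for its mean is also rarely much below it. So the upper bound already shows that a large ball is unlikely to be crossed cheaply.

\item \emph{Cutting.} Cutting a jump into pieces can only reduce its cost. If an arbitrary path is cut at its \emph{last} exits from a sequence of small balls, we obtain crossings that lie in disjoint regions. Independence then turns ``unlikely'' into an exponential bound, directly in the nonhomogeneous model.
\end{itemize}

\subsection*{Related work}
The homogeneous model and its time constant are due to Howard and Newman \cite{HN}. Hwang, Damelin and Hero \cite{HDH} proved consistency on manifolds without boundary, with jumps measured in the intrinsic distance. They replace the concentration theorem of \cite{HN2} by Talagrand's convex distance inequality, which they apply after bounding the longest jump and the number of jumps of a geodesic. The later papers \cite{FBMG,GJW} use the consistency theorem as an input, and \cite{GLMM} obtains local rates of convergence. These works also address uniformity in the endpoints and curved manifolds, which we do not.

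Several of our tools are borrowed. Bounding a lower tail by counting coarse skeletons of annulus crossings is the method of Grimmett and Kesten \cite{GK}, \cite[Theorem 5.2]{Kesten}. The versions closest to ours are those of Ahlberg \cite[Section 3]{Ahlberg} on the lattice and of Gou\'er\'e and Th\'eret \cite{GT} in a continuum model, both of which separate the crossings with a BK inequality. Obtaining independence from last exits is an old device in percolation, going back to Hammersley \cite{Ham}. The averaging argument is the classical way to prove a subadditive weak law \cite{HW}, and we handle sums of finitely dependent variables as in \cite{Hoeffding,Janson}. Our contribution is to arrange these tools so that nothing else is needed.

\section{Definitions and main results}

Fix $d\ge1$ and $\alpha>1$, and set
\[
\beta=\frac{\alpha-1}{d},\qquad \kappa=\frac1{d+\alpha+1}.
\]
We write $B(z,r)$ for the open Euclidean ball and $\omega_d$ for the volume of $B(0,1)$. The cost of a finite sequence of points is
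\[
\cost(p_0,\dots,p_k)=\sum_{j<k}|p_{j+1}-p_j|^\alpha .
\]
Let $Q\subset\R^d$ be a locally finite set, whose elements are called \emph{particles}. A \emph{route from $u$ to $v$ through $Q$} is a sequence $(u,q_1,\dots,q_k,v)$ with $k\ge0$ and all $q_j\in Q$. The endpoints need not be particles. Let $q(u)$ be a particle nearest to $u$, and let $\Delta_Q(u)=|u-q(u)|$.

\begin{defn}
Let $L_Q(u,v)$ be the infimum of the costs of the routes from $u$ to $v$ through $Q$. The \emph{sample Fermat distance} is
\[
D_Q(x,y)=L_Q(q(x),q(y)).
\]
For empty $Q$ we set $D_Q=\Delta_Q=\infty$.
\end{defn}

\begin{defn}
Let $S\subset\R^d$ be open and connected, and let $f$ be positive and continuous on $\bar S$. The \emph{Fermat distance} between $x,y\in S$ is
\[
\D_{f,\beta}(x,y)=\inf_\gamma\int_\gamma f^{-\beta},
\]
where $\gamma$ ranges over the rectifiable curves in $\bar S$ from $x$ to $y$, and integration is by arc length.
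\end{defn}

The notation $Q\sim{\rm Poisson}(S,g)$ means that $Q$ is a Poisson point process (PPP) on $S$ with intensity $g$. As usual, $S$ has $C^1$ boundary if near each boundary point it is, after a rotation, the region above the graph of a $C^1$ function.

\subsection{Consistency}
The following is \cite[Theorem 2.3]{GJS}, with an explicit exponent.

\begin{thm}\label{thm:main}
There is a constant $\mu=\mu(d,\alpha)\in(0,\infty)$ with the following property. Let $S\subset\R^d$ be open and connected, possibly unbounded, with $C^1$ or empty boundary. Let $f\colon\bar S\to[m_f,M_f]$ be continuous, with $m_f>0$, and let $Q_n\sim{\rm Poisson}(S,nf)$. For all $x,y\in S$ and $\eps>0$ there are $c>0$ and $n_0$ such that
\begin{equation}\label{eq:main}
\P\left(\left|n^\beta D_{Q_n}(x,y)-\mu\D_{f,\beta}(x,y)\right|>\eps\right)\le e^{-cn^{\kappa}}
\qquad\text{for all } n\ge n_0 .
\end{equation}
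Hence $n^\beta D_{Q_n}(x,y)\to\mu\D_{f,\beta}(x,y)$ almost surely.
\end{thm}

As in \cite{GJS}, one can pass to samples of fixed size and to isometrically embedded domains.

\begin{cor}\label{cor:iid}
If $\int_Sf=1$, then \eqref{eq:main} also holds when $Q_n$ consists of $n$ independent points with density $f$.
\end{cor}

\begin{cor}\label{cor:manifold}
In Corollary \ref{cor:iid}, suppose that $S$ is bounded. Let $\phi$ be a $C^1$ map from a neighborhood of $\bar S$ to $\R^N$ which is injective on $\bar S$ and whose differential is a linear isometry at each point of $\bar S$. Then \eqref{eq:main} holds with $D_{\phi(Q_n)}(\phi(x),\phi(y))$ in place of $D_{Q_n}(x,y)$.
\end{cor}

\begin{rem}
The case $S=\R^d$, $f=1$ shows that $\mu$ is the time constant of \cite{HN}. The exponent $\kappa$ is larger than the exponent $1/(d+2\alpha)$ of \cite{HDH}, but we have not tried to optimize it. The condition $\alpha>1$ is needed: for $\alpha=1$ we have $D_{Q_n}(x,y)=|q(x)-q(y)|\to|x-y|$, whatever the shape of $S$.
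\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:ppp} contains the proof of Theorem \ref{thm:main}. The two corollaries are deduced in Section \ref{sec:manifolds}.

\section{Nonhomogeneous PPP}\label{sec:ppp}

Throughout, $\Pi\sim{\rm Poisson}(\R^d,1)$. Besides the definition of a PPP we use two textbook facts \cite{LP}. First, if $g\le g'$, then processes with intensities $g$ and $g'$ can be coupled so that the first is contained in the second. Second, the Mecke formula states that for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{q_1,\dots,q_k\in\Pi\\ \text{distinct}}}F(q_1,\dots,q_k,\Pi)
=\int_{(\R^d)^k}\E F(z_1,\dots,z_k,\Pi\cup\{z_1,\dots,z_k\})\,dz .
\end{equation}

The function $D_Q$ is not monotone in $Q$, because its endpoints move, and $L_Q$ does not satisfy the triangle inequality. The symmetric function
\[
T_Q(u,v)=\inf\left\{2^\alpha|u-q_1|^\alpha+\cost(q_1,\dots,q_k)+2^\alpha|q_k-v|^\alpha\colon k\ge1,\ q_j\in Q\right\}
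\]
has both properties.

\begin{lem}
The quantities $L_Q$, $T_Q$ and $\Delta_Q$ are nonincreasing in $Q$, and for nonempty $Q$,
\begin{gather}
T_Q(u,w)\le T_Q(u,v)+T_Q(v,w),\label{eq:triangle}\\
T_Q(u,v)\le2^{\alpha+1}\left(\Delta_Q(u)+|u-v|\right)^\alpha,\label{eq:crude}\\
L_Q(u,v)-\Delta_Q(u)^\alpha-\Delta_Q(v)^\alpha\le D_Q(u,v)\le T_Q(u,v).\label{eq:sandwich}
\end{gather}
\end{lem}

\begin{proof}
Monotonicity is clear. For \eqref{eq:triangle}, concatenate two sequences of particles and use $|q-q'|^\alpha\le2^\alpha|q-v|^\alpha+2^\alpha|v-q'|^\alpha$ at the junction. For \eqref{eq:crude}, take $k=1$ and $q_1=q(u)$. The first inequality in \eqref{eq:sandwich} follows by attaching $u$ and $v$ to a route from $q(u)$ to $q(v)$. The second holds because $|q(u)-q|\le2|u-q|$ for every particle $q$, and likewise at $v$.
\end{proof}

We start with three lemmas on $\Pi$. Since $\P(\Delta_\Pi(u)>t)=e^{-\omega_dt^d}$, the bound \eqref{eq:crude} shows that $T_\Pi(u,v)$ has finite moments of all orders. Its law depends only on $|u-v|$. Write $\E T_\Pi(u,v)=\tau(|u-v|)$ and \emph{define}
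\begin{equation}\label{eq:mu}
\mu=\inf_{r>0}\frac{\tau(r)}{r}<\infty .
\end{equation}

\begin{lem}
We have $\mu>0$.
\end{lem}

\begin{proof}
Since $\alpha>1$, we can choose $\theta\ge1$ with $\int_{\R^d}e^{|z|-\theta|z|^\alpha}dz\le1/2$. With $q_0=0$, let
\[
W=1+\sum_{k\ge1}\ \sum_{\substack{q_1,\dots,q_k\in\Pi\\ \text{distinct}}}\ \prod_{j=1}^k e^{|q_j-q_{j-1}|-\theta|q_j-q_{j-1}|^\alpha}.
\]
By \eqref{eq:mecke}, $\E W\le\sum_{k\ge0}2^{-k}=2$. Take a route from $0$ to $v$ with distinct particles, and add up $\ell-\theta\ell^\alpha$ over its jump lengths $\ell$. The last jump contributes at most $1$ and the others at most $\log W$ in total. Erasing loops does not increase cost, so
\[
|v|-\theta T_\Pi(0,v)\le|v|-\theta L_\Pi(0,v)\le1+\log W\le W .
\]
Taking means and using \eqref{eq:triangle}, we get $j\tau(r)\ge\tau(jr)\ge(jr-2)/\theta$ for every integer $j\ge1$. Letting $j\to\infty$ gives $\mu\ge1/\theta$.
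\end{proof}

The next lemma is the gluing step.

\begin{lem}\label{lem:segment}
For each $\eps>0$ there is $c>0$ such that, for all large $R$ and all $u,v$ with $|u-v|\le R$,
\[
\P\left(T_{\Pi\cap B(u,2R)}(u,v)>\mu|u-v|+\eps R\right)\le e^{-cR^{d\kappa}}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:mu} we can fix $r>0$, and then a small $s>0$, such that
\begin{equation}\label{eq:rs}
\frac{e^s-1}{s}\,\tau(r)<(\mu+\eps/2)\,r .
\end{equation}
Put $h=R^\kappa$, $b=2^{\alpha+1}(h+r)^\alpha$ and $k=\lfloor|u-v|/r\rfloor$. Mark points $z_0=u,z_1,\dots,z_k$ at spacing $r$ along the segment from $u$ to $v$, and let
\[
X_i=\min\left\{b,\ T_{\Pi\cap B(z_i,h)}(z_i,z_{i+1})\right\},\qquad 0\le i<k .
\]
Outside an event of probability at most $(R/r+1)e^{-\omega_dh^d}$, each of the balls $B(z_i,h)$, $0\le i\le k$, contains a particle. In that case \eqref{eq:crude} shows that the truncation at $b$ has no effect and that $T_{\Pi\cap B(z_k,h)}(z_k,v)\le b$. Then, by \eqref{eq:triangle},
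\[
T_{\Pi\cap B(u,2R)}(u,v)\le b+\sum_{i<k}X_i .
\]

The $X_i$ have a common law, which does not depend on $u,v$. For fixed endpoints, $X_i\to T_\Pi(z_i,z_{i+1})$ as $h\to\infty$. Also $X_i\le2^{\alpha+1}(\Delta_\Pi(z_i)+r)^\alpha$, by \eqref{eq:crude} if $\Delta_\Pi(z_i)<h$ and by $X_i\le b$ otherwise. Hence $\E X_i\to\tau(r)$. By convexity and \eqref{eq:rs}, for large $R$,
\[
\E e^{sX_i/b}\le1+(e^s-1)\,\E X_i/b\le e^{s(\mu+\eps/2)r/b}.
\]
Let $J=\lceil2h/r\rceil$ and $\theta=s/(Jb)$. Within a residue class of indices modulo $J$ the balls are disjoint, so the $X_i$ are independent. H\"older's inequality over the $J$ classes gives
\[
\E e^{\theta\sum_{i<k}X_i}\le\prod_{i<k}\left(\E e^{sX_i/b}\right)^{1/J}\le e^{\theta(\mu|u-v|+\eps R/2)} .
\]
By Markov's inequality and $\theta b\le s$,
\[
\P\Big(b+\sum_{i<k}X_i>\mu|u-v|+\eps R\Big)\le e^{s-\theta\eps R/2}.
\]
Since $\theta R$ is of order $R/h^{\alpha+1}=h^d=R^{d\kappa}$, both error probabilities have the required size.
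\end{proof}

We come to the averaging step. A \emph{$\delta$-crossing} of $B(z,R)$ through $Q$ is a route through $Q\cap B(z,R)$ from some point $u$ with $|u-z|\le\delta R$ to some point $v$ with $|v-z|=R$. Let $p_\delta(R)$ be the probability that $B(0,R)$ has a $\delta$-crossing through $\Pi$ of cost less than $(1-7\delta)\mu R$. We need no rate in the following statement.

\begin{lem}\label{lem:crossing}
For each $\delta\in(0,1/8)$, $p_\delta(R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
For a unit vector $a$, let $Z_R=T_\Pi(0,Ra)/R$. Splitting the segment into $\lceil R\rceil$ equal parts and using \eqref{eq:triangle} and \eqref{eq:crude}, we see that $(Z_R)_{R\ge1}$ is bounded in $L^2$. By Lemma \ref{lem:segment}, $(Z_R-\mu)^+\to0$ in probability, and therefore in mean. But $\E Z_R\ge\mu$ by \eqref{eq:mu}, so
\begin{equation}\label{eq:weak}
\E(\mu-Z_R)^+\le\E(Z_R-\mu)^+\to0 .
\end{equation}

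Fix a finite set $F$ of unit vectors such that every unit vector is within $\delta$ of $F$. With probability tending to one,
\begin{enumerate}
\item[(a)] $T_\Pi(0,Ra)\ge(1-\delta)\mu R$ for all $a\in F$;
\item[(b)] $T_\Pi(Ra,q)\le\mu|Ra-q|+\delta\mu R$ for all $a\in F\cup\{0\}$ and $q\in\Pi\cap B(0,R)$.
\end{enumerate}
Indeed, (a) follows from \eqref{eq:weak}. By \eqref{eq:mecke} and $T_{\Pi\cup\{z\}}\le T_\Pi$, the mean number of particles that violate (b) for a given $a$ is at most
\[
\int_{B(0,R)}\P\left(T_\Pi(Ra,z)>\mu|Ra-z|+\delta\mu R\right)dz,
\]
which tends to zero by Lemma \ref{lem:segment} applied with $2R$.

Suppose that (a) and (b) hold and that $(u,q_1,\dots,q_k,v)$ is a $\delta$-crossing of cost less than $(1-7\delta)\mu R$. Its jumps have length at most $(\mu R)^{1/\alpha}$, which is less than $\delta R$ for large $R$. Hence $k\ge1$, $|q_1|\le2\delta R$, and $|q_k-Ra|\le2\delta R$ for some $a\in F$. By \eqref{eq:triangle} and (b),
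\[
T_\Pi(0,Ra)\le3\delta\mu R+\cost(q_1,\dots,q_k)+3\delta\mu R<(1-\delta)\mu R,
\]
which contradicts (a).
\end{proof}

From now on we are in the setting of Theorem \ref{thm:main}. If $x=y$, then $D_{Q_n}(x,y)=0$ unless $Q_n$ is empty, and \eqref{eq:main} is clear. So we assume $x\ne y$ and write $\D=\D_{f,\beta}(x,y)$, which is finite because $S$ is open and connected. Extend $f$ by zero outside $\bar S$, and for $0<\rho\le M_f$ let
\[
g_\rho(z)=\max\Big\{\rho,\ \sup_{B(z,\rho)}f\Big\}\in[\rho,M_f],\qquad z\in\R^d .
\]
All the geometry we need is in the next lemma, which approximates $\D$ by Riemann sums.

\begin{lem}\label{lem:riemann}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] There are $\rho>0$ and points $x=x_0,\dots,x_m=y$ such that $|x_{i+1}-x_i|\le\rho$, $B(x_i,2\rho)\subset S$ and, with $\lambda_i=\inf_{B(x_i,2\rho)}f$,
\[
\sum_{i<m}\lambda_i^{-\beta}\rho\le\D+\eps .
\]
\item[(ii)] There is $\rho\in(0,M_f]$ such that every sequence $x=x_0,\dots,x_m=y$ in $\R^d$ with $|x_{i+1}-x_i|\le\rho$ satisfies
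\[
\sum_{i<m}g_\rho(x_i)^{-\beta}|x_{i+1}-x_i|\ge\D-\eps .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a Lipschitz curve $\gamma\colon[0,1]\to\bar S$ from $x$ to $y$ with $\int_\gamma f^{-\beta}<\D+\eps$. We first push it into $S$. Cover it by finitely many open sets $V_j$, each with a vector $e_j$ such that $z+te_j\in S$ whenever $z\in V_j\cap\bar S$ and $0<t\le1$. (Use $e_j=0$ in the interior and a short upward vector in a boundary chart.) Take smooth functions $\psi_j\ge0$, compactly supported in $V_j$, whose sum is $1$ on the curve, and set
\[
\gamma_t=\gamma+t\sum_j\psi_j(\gamma)\,e_j .
\]
Performing the translations one at a time shows that $\gamma_t$ lies in $S$ for small $t>0$. As $t\to0$, $\gamma_t\to\gamma$ in Lipschitz norm, so the integrals of $f^{-\beta}$ converge. Joining the ends of $\gamma_t$ to the interior points $x$ and $y$ by short segments, we get a curve in $S$ whose integral is still less than $\D+\eps$.

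Let the points $x_i$ divide this curve into $m$ arcs of equal length $\rho$. For large $m$ the balls $B(x_i,2\rho)$ lie in a fixed compact subset of $S$. By uniform continuity, the sum in (i) converges to the integral as $m\to\infty$.

(ii) Otherwise there are counterexamples for a sequence $\rho_j\to0$. Let $\gamma_j\colon[0,1]\to\R^d$ be the corresponding polygonal curves, run at constant speeds $\ell_j$, and let $\zeta_j(t)$ be the initial vertex of the edge being traversed at time $t$. Then
\[
\ell_j\int_0^1g_{\rho_j}(\zeta_j(t))^{-\beta}dt<\D-\eps,
\]
and in particular $|x-y|\le\ell_j\le M_f^\beta\D$. By the Arzel\`a--Ascoli theorem we may assume that $\ell_j\to\ell>0$ and that $\gamma_j$, hence also $\zeta_j$, converges uniformly to an $\ell$-Lipschitz curve $\gamma$ from $x$ to $y$. The extended $f$ is upper semicontinuous, so $\limsup_jg_{\rho_j}(\zeta_j(t))\le f(\gamma(t))$. Fatou's lemma, with $0^{-\beta}=\infty$, gives
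\[
\ell\int_0^1f(\gamma(t))^{-\beta}dt\le\D-\eps .
\]
Thus $\gamma(t)\in\bar S$ for almost every $t$, and by continuity for every $t$. Since $|\gamma'|\le\ell$, we get $\int_\gamma f^{-\beta}\le\D-\eps$, contrary to the definition of $\D$.
\end{proof}

To apply the homogeneous estimates we rescale. A PPP with constant intensity $\lambda$ has the law of $\lambda^{-1/d}\Pi$, and this dilation multiplies costs by $\lambda^{-\alpha/d}$. So a length $r$ at intensity $\lambda$ corresponds to the length $\lambda^{1/d}r$ for $\Pi$, and a cost $a\lambda^{-\beta}r$ corresponds to the cost $a\lambda^{1/d}r$.

\begin{lem}[Upper bound]\label{lem:upper}
For each $\eps>0$ there is $c>0$ such that, for all large $n$,
\[
\P\left(n^\beta T_{Q_n}(x,y)>\mu\D+\eps\right)\le e^{-cn^\kappa}.
\]
\end{lem}

\begin{proof}
Choose $\delta>0$ with $(\mu+\delta)(\D+\delta)\le\mu\D+\eps$, and apply Lemma \ref{lem:riemann}(i) with $\delta$ in place of $\eps$. On $B(x_i,2\rho)$ we can couple $Q_n$ so that it contains a PPP with intensity $n\lambda_i$. Monotonicity and Lemma \ref{lem:segment}, with $R=(n\lambda_i)^{1/d}\rho$, give
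\[
\P\left(n^\beta T_{Q_n}(x_i,x_{i+1})>(\mu+\delta)\lambda_i^{-\beta}\rho\right)\le e^{-c'n^\kappa}
\]
for some $c'>0$ and all large $n$. The number $m$ of these events does not depend on $n$. If none of them occurs, then $n^\beta T_{Q_n}(x,y)\le(\mu+\delta)(\D+\delta)$ by \eqref{eq:triangle}.
\end{proof}

The last step is cutting. It treats all routes at once, including those that travel far away or jump across the complement of $S$.

\begin{lem}[Lower bound]\label{lem:lower}
For each $\eps>0$ there is $c>0$ such that, for all large $n$,
\[
\P\left(n^\beta L_{Q_n}(x,y)<\mu\D-\eps\right)\le e^{-cn^{1/d}}.
\]
\end{lem}

\begin{proof}
Choose $\delta\in(0,1/8)$ with $\frac{1-8\delta}{1+\delta}\,\mu(\D-2\delta)\ge\mu\D-\eps$. Take $\rho$ from Lemma \ref{lem:riemann}(ii) with $\delta$ in place of $\eps$, and write $g=g_\rho$. Set
\[
\eta=\delta(\rho/M_f)^\beta,\qquad A=(1+4\sqrt d/\delta)^d,\qquad p=(4A)^{-1/\eta}.
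\]
By Lemma \ref{lem:crossing} we can fix $R$ such that $p_\delta(R')\le p$ for all $R'\ge\rho^{1/d}R$. Let $r=Rn^{-1/d}$, with $n$ so large that $2r\le\rho$, $r<|x-y|$ and $r\rho^{-\beta}\le\delta$.

Call a $\delta$-crossing of $B(z,r)$ \emph{cheap} if its cost is less than $(1-7\delta)\mu(ng(z))^{-\beta}r$. The intensity of $Q_n$ on this ball is at most $ng(z)$. By coupling and scaling, for every $z\in\R^d$,
\begin{equation}\label{eq:cheap}
\P\left(B(z,r)\text{ has a cheap crossing through }Q_n\right)\le p_\delta\big(g(z)^{1/d}R\big)\le p .
\end{equation}

\emph{Counting skeletons.}
A \emph{skeleton} is a sequence $(z_0,\dots,z_k)$ in the grid $x+(\delta r/\sqrt d)\Z^d$ with
\[
z_0=x,\qquad|z_{i+1}-z_i|\le(1+\delta)r,\qquad|z_k-y|\le r .
\]
There are at most $A^k$ skeletons with $k$ steps, and necessarily $k\ge|x-y|/(3r)$. Call an index $i<k$ \emph{bad} if $B(z_i,r)$ has a cheap crossing through $Q_n\cap U_i$, where
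\[
U_i=B(z_i,r)\setminus\bigcup_{j<i}B(z_j,r).
\]
For a fixed skeleton the sets $U_i$ are deterministic and disjoint. So its indices are bad independently, each with probability at most $p$ by \eqref{eq:cheap}. Let $E_n$ be the event that some skeleton $(z_0,\dots,z_k)$ has at least $\eta k$ bad indices. A union bound over skeletons and sets of indices gives
\[
\P(E_n)\le\sum_{k\ge|x-y|/(3r)}A^k\,2^k\,p^{\eta k}=\sum_{k\ge|x-y|/(3r)}2^{-k}\le e^{-cn^{1/d}}
\]
for some $c>0$ and all large $n$. It remains to show that $n^\beta L_{Q_n}(x,y)\ge\mu\D-\eps$ outside $E_n$.

\emph{Last exits.}
Take any route from $x$ to $y$ through $Q_n$, and let $\gamma$ be its polygonal curve, parametrized by arc length. Start with $z_0=x$ and $t_0=0$. Suppose that $z_i$ and $t_i$ have been defined, with $|\gamma(t_i)-z_i|\le\delta r$. If $|z_i-y|\le r$, stop and put $k=i$. Otherwise let $s_i$ and $t_{i+1}$ be the \emph{first} and the \emph{last} time after $t_i$ at which $|\gamma-z_i|=r$, and let $z_{i+1}$ be a grid point within $\delta r$ of $\gamma(t_{i+1})$. Since $t_{i+1}\ge s_i\ge t_i+(1-\delta)r$, the procedure stops, and it produces a skeleton.

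After time $t_{j+1}$ the curve never returns to $B(z_j,r)$, because it ends outside that ball. Hence $\gamma(t)\in U_i$ for $t_i<t<s_i$. The piece $\gamma|_{[t_i,s_i]}$ is therefore a $\delta$-crossing of $B(z_i,r)$ through $Q_n\cap U_i$, and it is not cheap unless $i$ is bad. The intervals $(t_i,s_i)$ are disjoint, and $(a+b)^\alpha\ge a^\alpha+b^\alpha$ for $a,b\ge0$. So the route costs at least as much as these pieces together, and
\begin{equation}\label{eq:pieces}
n^\beta\cost(\gamma)\ge(1-7\delta)\,\mu r\sum_{i<k,\ i\text{ not bad}}g(z_i)^{-\beta}.
\end{equation}

\emph{Summing up.}
Let $\Sigma=\sum_{i<k}g(z_i)^{-\beta}$. Outside $E_n$, the bad indices contribute to $\Sigma$ at most $\eta k\rho^{-\beta}=\delta kM_f^{-\beta}\le\delta\Sigma$. Lemma \ref{lem:riemann}(ii), applied to $z_0,\dots,z_k,y$, gives
\[
(1+\delta)\,r\Sigma\ge\D-\delta-r\rho^{-\beta}\ge\D-2\delta .
\]
With \eqref{eq:pieces} we conclude that
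\[
n^\beta\cost(\gamma)\ge(1-8\delta)\,\mu r\Sigma\ge\frac{1-8\delta}{1+\delta}\,\mu(\D-2\delta)\ge\mu\D-\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $n$ the ball of radius $(\eps n^{-\beta})^{1/\alpha}$ around $x$ lies in $S$. Hence
\begin{equation}\label{eq:ends}
\P\left(n^\beta\Delta_{Q_n}(x)^\alpha>\eps\right)\le\exp\big(-m_f\,\omega_d\,\eps^{d/\alpha}n^{1/\alpha}\big),
\end{equation}
and the same holds at $y$. Insert \eqref{eq:ends} and Lemmas \ref{lem:upper} and \ref{lem:lower}, all with $\eps/3$, into \eqref{eq:sandwich}. Since $\kappa<\min\{1/d,1/\alpha\}$, this gives \eqref{eq:main}. Almost sure convergence follows from the Borel--Cantelli lemma.
\end{proof}

\section{Independent samples and manifolds}\label{sec:manifolds}

The inequalities \eqref{eq:sandwich} hold in every Euclidean space. For both corollaries it is therefore enough to transfer the three estimates on $T$, $L$ and $\Delta$, namely Lemma \ref{lem:upper}, Lemma \ref{lem:lower} and \eqref{eq:ends}, allowing the constants to change.

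\begin{proof}[Proof of Corollary \ref{cor:iid}]
Let $Q_n$ consist of the first $n$ terms of an i.i.d.\ sequence with density $f$. For $\delta\in(0,1)$, let $Q_n^\pm$ consist of its first $N^\pm$ terms, where $N^\pm$ is Poisson with mean $(1\pm\delta)n$ and independent of the sequence. Then $Q_n^\pm\sim{\rm Poisson}(S,n(1\pm\delta)f)$, and $Q_n^-\subset Q_n\subset Q_n^+$ outside an event whose probability is exponentially small in $n$. When these inclusions hold,
\[
T_{Q_n}\le T_{Q_n^-},\qquad L_{Q_n}\ge L_{Q_n^+},\qquad\Delta_{Q_n}\le\Delta_{Q_n^-}.
\]
Since $\D_{(1\pm\delta)f,\beta}=(1\pm\delta)^{-\beta}\D_{f,\beta}$, the three estimates follow by taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
For distinct $u,v\in\bar S$, the ratio $|\phi(u)-\phi(v)|/|u-v|$ tends to $1$ uniformly as $|u-v|\to0$. By compactness and injectivity, it also does so as $|\phi(u)-\phi(v)|\to0$. Fix $C>\mu\D+\eps$. In the infimum that defines $T$, $L$ or $\Delta^\alpha$, a competitor of value at most $Cn^{-\beta}$ has no jump longer than $(Cn^{-\beta})^{1/\alpha}$. Applying $\phi$ or $\phi^{-1}$ to it therefore multiplies its value by $1+o(1)$, with a deterministic bound on the error. The three estimates thus pass from $Q_n$ to $\phi(Q_n)$.
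\end{proof}

\end{document}
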